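\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin=28mm,vmargin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\title{Log-concave $g$-vectors and nonreal zeros\\
of support enumerators of preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis and Chapoton conjectured that the support enumerator of a
preorder polytope has only real zeros. Particular counterexamples are
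known. We show that the conjecture fails for almost all preorders, and
that the zeros are dense in the complex plane already for arbors of
height two. Two conclusions suggested by the conjecture nevertheless
hold for every preorder. The $g$-vector is log-concave, and the
coefficients satisfy a local limit theorem with a uniform error term.
The log-concavity comes from writing the $g$-vector as a sequence of
intersection numbers of nef divisors.
\end{abstract}

\section{Introduction}

Fix a preorder $\tau$, with relation $\preceq$, on a set $E$ of $n\ge1$
elements. Its order ideals are the downward closed subsets of $E$.
With the notation $x(I)=\sum_{i\in I}x_i$, its polytope is
\[
 \Q_\tau=\{x\in\mathbb R_{\ge0}^E:x(I)\le|I|
                     \text{ for all order ideals }I\}.
\]
Let $h_k$ count the lattice points of $\Q_\tau$ that have exactly $k$
nonzero coordinates, and put $h_{-1}=0$. The support enumerator and the
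$g$-vector of $\tau$ are given by
\[
 H_\tau(t)=\sum_{k=0}^nh_kt^k,\qquad
 g_k=h_k-h_{k-1}\quad(0\le k\le\lfloor n/2\rfloor).
\]

The polynomial $H_\tau$ was defined for arbors by Chapoton \cite{Cha}
and in general by Athanasiadis and Chapoton, who conjectured that it is
$\gamma$-positive and even real-rooted
\cite[Conjectures~5.2 and~5.3]{AC}. Zhong \cite{Zhong} and Thawinrak
\cite{Tha} proved $\gamma$-positivity. Thawinrak also showed that
$(h_k)$ is the $h$-vector of a simplicial polytope and that
$h_k/\binom nk$ is log-concave; for the latter see also \cite{RU}.
Real-rootedness is false. Patel's counterexample, reproduced in
\cite[Example~4]{Zhong}, and those of \cite{Tha} are built from
particular bipartite graphs. They do not show whether failure is
exceptional, whether it occurs for arbors, or which further
consequences of the conjecture are true. We address these three
questions, beginning with the last.

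\begin{theorem}\label{thm:g}
For every finite preorder, the numbers $g_k$ are positive and
\begin{equation}\label{eq:g}
 g_k^2\ge g_{k-1}g_{k+1}\qquad(0<k<\lfloor n/2\rfloor).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:llt}
There are absolute constants $c,C>0$ with the following property.
Let $\tau$ be any preorder on $n$ elements, and let $\sigma^2$ be the
variance of the distribution $(h_k/H_\tau(1))_k$. Then
$cn\le\sigma^2\le n/4$ and, for $0\le k\le n$,
\[
 \left|\frac{h_k}{H_\tau(1)}
  -\frac{1}{\sigma\sqrt{2\pi}}\,e^{-(k-n/2)^2/(2\sigma^2)}\right|
 \le Cn^{-3/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:typical}
For every $m$, the proportion of preorders $\tau$ on $\{1,\ldots,n\}$
for which $H_\tau$ has at least $m$ nonreal zeros tends to $1$ as
$n\to\infty$. The same holds for partial orders.
\end{theorem}

\begin{theorem}\label{thm:dense}
As $T$ ranges over arbors of height two, the zeros of $H_T$ form a
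dense subset of $\CC$.
\end{theorem}

Inequality \eqref{eq:g} would follow from real-rootedness, but it does
not follow from $\gamma$-positivity together with the log-concavity of
$h_k/\binom nk$; see Example~\ref{ex:compare}. We do not settle whether
the $\gamma$-vector of every preorder is log-concave, nor whether
arbors of height one have real-rooted enumerators.

We start from two formulas of Zhong
\cite[Theorem~1 and Proposition~2]{Zhong}. Let $\A_\tau$ consist of the
points $a\in\Q_\tau\cap\{0,1,2\}^E$ with $a(E)=n$, and let $n_j(a)$ be
the number of entries of $a$ equal to $j$. Thus $n_0(a)=n_2(a)$ on
$\A_\tau$. The first formula is
\begin{equation}\label{eq:gamma}
 H_\tau(t)=\sum_{a\in\A_\tau}t^{n_2(a)}(1+t)^{n_1(a)}
 =(1+t)^n\,\Gamma_\tau\!\left(\frac{t}{(1+t)^2}\right),
 \qquad \Gamma_\tau(q)=\sum_{a\in\A_\tau}q^{n_2(a)}.
\end{equation}
Call a set $S\subseteq E$ of targets and a set $B\subseteq E$ of
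sources \emph{matchable} if some bijection $\mu:B\to S$ has
$r\preceq\mu(r)$ for all $r\in B$. The second formula is
\begin{equation}\label{eq:pairs}
 H_\tau(t)=\sum_{(S,B)\ \text{matchable}}t^{|S|}.
\end{equation}
The two are related by the fact, proved in \cite[Section~2]{Zhong},
that $(S,B)$ is matchable if and only if
$\ind_E+\ind_S-\ind_B\in\A_\tau$, where $\ind$ denotes an indicator
vector.

The proof of Theorem~\ref{thm:g} follows Huh's approach to
log-concavity through intersection numbers \cite{Huh}. It uses the
closure of a linear space in a product of projective spaces, as in
\cite{AB,Li}, and replaces a Chern class by nef divisors on a
projective bundle, as in \cite{BEST,RT}. Log-concavity of the Schubert
coefficients of irreducible subvarieties of a Grassmannian of planes,
studied by Coskun and Ross \cite{CR}, is closely related.
Theorem~\ref{thm:typical} uses a scaling limit built from Bessel
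functions, an idea due to Br\"and\'en \cite{Bra} in his disproof of the
Neggers--Stanley conjecture. We have no closed form for our limit, so
we detect its nonreal zeros from its growth on the positive axis.
Section~\ref{sec:arbors} treats arbors and gives an explicit
counterexample on $63$ elements.

\section{The intersection proof}\label{sec:g}

Varieties are over $\CC$. We use two standard facts. First, let
$\pi:\PP(F)\to X$ be the bundle of lines in a vector bundle $F$ of rank
$e$, and let $\xi=c_1(\mathcal O(1))$. Then \cite[Chapter~3]{Ful}
\begin{equation}\label{eq:segre}
 \pi_*\Bigl(\sum_{j\ge0}\xi^j\Bigr)=c(F)^{-1},
\end{equation}
where $\pi_*\xi^j$ has degree $j-e+1$. Second, let
$\alpha,\beta,\zeta_3,\ldots,\zeta_d$ be nef divisor classes on an
irreducible projective variety of dimension $d$, and put
$\Omega=\zeta_3\cdots\zeta_d$. The Khovanskii--Teissier inequality
\cite[Section~1.6]{Laz} states that
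\begin{equation}\label{eq:kt}
 \Bigl(\int\alpha\beta\,\Omega\Bigr)^2
 \ge\int\alpha^2\Omega\cdot\int\beta^2\Omega.
\end{equation}

\begin{proposition}[Differences of Chern numbers]\label{prop:chern}
Let $Y$ be an irreducible projective variety of dimension $n$. Let
$L_1,\ldots,L_n$ be globally generated line bundles on $Y$, with
$y_i=c_1(L_i)$. Define $b_0,\ldots,b_n$ by
\begin{equation}\label{eq:chern}
 \int_Y\prod_{i=1}^n(y_i+s)(y_i+t)=\sum_{j=0}^nb_js^{n-j}t^j,
\end{equation}
and put $b_{-1}=b_{n+1}=0$. Then the sequence $b_k-b_{k-1}$,
$0\le k\le\lfloor n/2\rfloor$, is nonnegative and log-concave.
\end{proposition}

\begin{proof}
Put $p=\lfloor n/2\rfloor$, and take vector spaces $V$ and $V'$ of
dimensions $p+1$ and $n-p+1$. Let $Z$ be the variety of triples
$(\ell,\ell',W)$, where $\ell\subseteq V$ and $\ell'\subseteq V'$ are
one-dimensional subspaces and
\[
 \ell\subset W\subseteq V\oplus\ell',\qquad\dim W=2.
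\]
We use the same letters for the tautological bundles. The variety $Z$
is $\PP(F)$ for the bundle $F=(V/\ell)\oplus\ell'$ of rank $p+1$ on
$\PP(V)\times\PP(V')$. Hence it is irreducible of dimension $n+p$. Put
\[
 \alpha=c_1(\ell^\vee),\qquad\beta=c_1(\ell'^\vee),\qquad
 \xi=c_1\bigl((W/\ell)^\vee\bigr).
\]
The classes $\alpha$ and $\beta$ are nef. The bundle $W^\vee$ is a
quotient of a trivial bundle, and its Chern roots are $\alpha$ and
$\xi$.

We have $c(F)^{-1}=(1-\alpha)/(1-\beta)$. For $0\le k\le p$ and
$0\le j\le n$, formula \eqref{eq:segre} therefore gives
\begin{equation}\label{eq:extract}
 \int_Z\alpha^{n-j}\xi^j\cdot\alpha^{p-k}\beta^k
 =[\alpha^p\beta^{n-p}]\,
   \frac{\alpha^{n-j+p-k}\beta^k(1-\alpha)}{1-\beta}
 =\begin{cases}
   1,&j=n-k,\\ -1,&j=n-k+1,\\ 0,&\text{otherwise}.
  \end{cases}
\end{equation}
The last equality uses $k\le n-p$.

On $Y\times Z$, the bundle $\mathcal E=\bigoplus_iL_i\otimes W^\vee$
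is globally generated of rank $2n$, with top Chern class
$\prod_i(y_i+\alpha)(y_i+\xi)$. Integrate first over $Y$ and then apply
\eqref{eq:extract}. Since \eqref{eq:chern} is symmetric in $s$ and $t$,
the result is
\[
 \int_{Y\times Z}c_{2n}(\mathcal E)\,\alpha^{p-k}\beta^k
 =b_{n-k}-b_{n-k+1}=b_k-b_{k-1}.
\]

Choose a surjection $\mathcal O^N\to\mathcal E$ with $N>2n$, and let
$K$ be its kernel. The variety
$\PP(K)\subseteq Y\times Z\times\PP^{N-1}$ is irreducible of dimension
$N-1+p$. Its class $\zeta=c_1(\mathcal O(1))$ is pulled back from
$\PP^{N-1}$, so it is nef. As $c(K)^{-1}=c(\mathcal E)$ and $K$ has
rank $N-2n$, the class $\zeta^{N-1}$ pushes forward to
$c_{2n}(\mathcal E)$. Thus
\[
 b_k-b_{k-1}=\int_{\PP(K)}\zeta^{N-1}\alpha^{p-k}\beta^k
 \qquad(0\le k\le p).
\]
These intersection numbers of nef classes are nonnegative, and they
are log-concave by \eqref{eq:kt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
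For $i\in E$, let $U_i$ be the space of linear forms on $\CC^E$ spanned
by the coordinate functions indexed by the elements $r\preceq i$.
Let $a\in\{0,1,2\}^E$ have sum $n$. We claim that $a\in\A_\tau$ if and
only if one can choose $a_i$ forms from each $U_i$ so that all $n$
forms are independent. If $a(I)>|I|$ for an ideal $I$, then the forms
chosen for $i\in I$ involve only $|I|$ coordinates and are dependent.
If $a\in\A_\tau$ and $J\subseteq E$ generates the ideal $I$, then
$a(J)\le a(I)\le|I|$. By Hall's theorem, the forms can be taken to be
distinct coordinate functions. This proves the claim.

Independence is a Zariski open condition. We may therefore fix
$f_{i,1},f_{i,2}\in U_i$ so that, for every $a\in\A_\tau$, the forms
$f_{i,j}$ with $j\le a_i$ are independent. Since $\ind_E\in\A_\tau$,
the map
\[
 \CC^E\longrightarrow(\PP^2)^E,\qquad
 v\longmapsto\bigl([1:f_{i,1}(v):f_{i,2}(v)]\bigr)_{i\in E},
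\]
embeds $\CC^E$ linearly in an affine chart. Let $Y$ be the closure of
the image, and let $y_i$ be the hyperplane class of the $i$th factor.
Then $y_i^3=0$.

Let $a\in\{0,1,2\}^E$ have sum $n$. By Kleiman's transversality theorem
\cite{Kle}, a general product of linear subspaces of codimensions $a_i$
misses $Y\setminus\CC^E$, which has dimension less than $n$, and meets
$\CC^E$ transversally in finitely many points. On $\CC^E$ it is defined
by $n$ affine linear equations. For each $i$, the linear parts of $a_i$
of them are general combinations of $f_{i,1}$ and $f_{i,2}$. If
$a\in\A_\tau$, the linear parts are independent and there is one
solution. Otherwise they are dependent, and the solution set, being
finite, is empty. Hence $\int_Y\prod_iy_i^{a_i}$ is $1$ for
$a\in\A_\tau$ and $0$ for all other $a$. It follows that
\[
 \int_Y\prod_{i\in E}\bigl(y_i^2+(s+t)y_i+st\bigr)
 =\sum_{a\in\A_\tau}(s+t)^{n_1(a)}(st)^{n_0(a)}
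 =\sum_{k=0}^nh_ks^{n-k}t^k,
\]
by \eqref{eq:gamma}. Proposition~\ref{prop:chern} now gives
\eqref{eq:g}. Each term of \eqref{eq:gamma} contributes a nonnegative
amount to $g_k$, and the term $a=\ind_E$ contributes
$\binom nk-\binom n{k-1}>0$.
\end{proof}

\begin{example}\label{ex:compare}
For $Y=\PP^1$ and $L_1=\mathcal O(1)$, the polynomial \eqref{eq:chern}
is $s+t$. For $Y=\PP^1\times\PP^1$ with the bundles $\mathcal O(a,1)$
and $\mathcal O(b,0)$, it is $b(s+t)^2+2ast$. Up to a scalar, every
real-rooted palindromic polynomial with positive coefficients is a
limit of products of these at $s=1$. Its differences thus satisfy
\eqref{eq:g}. On the other hand, take $n=30$ and
\[
 \sum_kb_kt^k=t^{13}(1+t)^4+8t^{15}=t^{13}(1+4t+14t^2+4t^3+t^4).
\]
This polynomial is $\gamma$-positive, and $b_k/\binom{30}k$ is
log-concave. Its consecutive differences $1,3,10$ violate \eqref{eq:g}.
\end{example}

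\section{A local limit theorem}\label{sec:llt}

In this section and the next, $C$ denotes a positive constant whose
value may change from line to line.

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Choose a matchable pair $(S,B)$ uniformly. Put $a=\ind_E+\ind_S-\ind_B$
and $M=n_1(a)$. Given $a$, the set $S\cap B$ is a uniform subset of
$\{i:a_i=1\}$. Hence, with $x=k-n/2$,
\begin{equation}\label{eq:mixture}
 \frac{h_k}{H_\tau(1)}=\EE\,2^{-M}\binom{M}{M/2+x},
 \qquad 4\sigma^2=\EE M.
\end{equation}
We need two estimates for $M$.

First, the disjoint unions $S\sqcup(E\setminus B)$ are the bases of a
transversal matroid of rank $n$ on two copies of $E$. Its presentation
has one set for each $r\in E$, consisting of all $s\succeq r$ in the
first copy and of $r$ in the second. Consider the walk on bases that
deletes a uniform element and then adds a uniform element restoring a
basis. For every matroid of rank $n$, this reversible walk has spectral
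gap at least $1/n$ \cite[Theorem~1.1]{ALOV}. A step changes $M$ by at
most $2$, so
\begin{equation}\label{eq:var}
 \Var M\le n\cdot\tfrac12\cdot2^2=2n.
\end{equation}

Second, at most $2^n\sum_{j\le n/100}\binom nj\le2^n(100e)^{n/100}$
pairs have $M\le n/100$. Suppose that there is one. Then
$(S\setminus B,B\setminus S)$ is a matchable pair of disjoint sets of
size $j\ge0.495n$. The subsets of a matching for it show that
$\Gamma_\tau(q)\ge(1+q)^j$ coefficientwise. Thus
$H_\tau(1)=2^n\Gamma_\tau(1/4)\ge2^n(5/4)^{0.495n}$, and in all cases
\begin{equation}\label{eq:small}
 \Pr(M\le n/100)\le e^{-n/20}.
\end{equation}
The bounds on $\sigma^2$ follow from \eqref{eq:mixture} and
\eqref{eq:small}.

Put $\phi(z)=\sqrt{2/(\pi z)}\,e^{-2x^2/z}$ for $z>0$. Then
$|\phi^{(i)}(z)|\le Cz^{-1/2-i}$ for $i=0,1,2$, uniformly in $x$.
The local limit theorem for simple random walk \cite[Chapter~2]{LL}
says that $2^{-M}\binom{M}{M/2+x}$ differs from $\phi(M)$ by at most
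$CM^{-3/2}$ when $M\ge1$. Expanding $\phi$ at $\mu=\EE M$ gives
\[
 \left|2^{-M}\binom{M}{M/2+x}-\phi(\mu)-\phi'(\mu)(M-\mu)\right|
 \le Cn^{-3/2}+Cn^{-5/2}(M-\mu)^2
\]
when $M>n/100$. For the other values of $M$, the left side is at most
$C$. Take expectations and use \eqref{eq:var} and \eqref{eq:small}.
The linear term has mean zero, and $\phi(\mu)$ is the Gaussian density
in the statement.
\end{proof}

\section{Nonreal zeros for almost all preorders}\label{sec:typical}

For integers $b,d\ge0$, put
\[
 m_{b,d}(z)=\frac{(z/2)^{2b+d}}{b!\,(b+d)!},\qquad
 I_d(z)=\sum_{b\ge0}m_{b,d}(z).
\]
Thus $I_d$ is the modified Bessel function. For $b,c,d\ge0$, form a
random bipartite graph with source classes $B_1,B_2$ of sizes $b+d,c$
and target classes $S_2,S_3$ of sizes $b,c+d$. All edges from $B_1$ to
$S_3$ are present, and none from $B_2$ to $S_2$. Each edge from $B_1$
to $S_2$ or from $B_2$ to $S_3$ is present independently with
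probability $1/2$. Let $p_{b,c,d}$ be the probability that there is no
perfect matching, and define
\[
 f(z)=\sum_{b,c,d\ge0}(1-p_{b,c,d})\,2^{-d}m_{b,d}(z)m_{c,d}(z).
\]

\begin{proposition}[Scaling limit]\label{prop:limit}
Let $\tau$ be a uniformly random preorder, or partial order, on
$\{1,\ldots,n\}$. Then $H_\tau(2z^2/n^2)\to f(z)$ in probability,
uniformly on compact sets.
\end{proposition}

\begin{proof}
By a \emph{diagram} we mean an ordered partition $(E_1,E_2,E_3)$ of
$\{1,\ldots,n\}$, a set of relations from $E_1$ to $E_2$, and a set of
relations from $E_2$ to $E_3$. The proportion of preorders that are
partial orders tends to $1$ \cite{Ern}. So does the proportion of
partial orders that are generated by a diagram \cite{KR}.

There are $\binom nj2^{n-j}2^{j(n-j)}$ diagrams with $|E_2|=j$.
In a uniform diagram, therefore, $|E_2|/n\to1/2$ in probability.
Given $E_2$, the other elements are split by independent fair coins,
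so $|E_1|/n$ and $|E_3|/n$ tend to $1/4$. Given the partition, the
relations are also chosen by independent fair coins. With probability
tending to $1$, every element of $E_1$ lies below every element of
$E_3$, and no element of $E_2$ is minimal or maximal. Distinct diagrams
with these properties generate distinct orders. Up to an error $o(1)$
in total variation, we may thus take $\tau$ to be the order obtained
from a uniform diagram by adding all relations from $E_1$ to $E_3$.

Fix $k$ and use \eqref{eq:pairs}. Only $O(n^{2k-1})$ pairs of
$k$-element sets intersect. A disjoint matchable pair has
$B\subseteq E_1\cup E_2$ and $S\subseteq E_2\cup E_3$. Put
$b=|S\cap E_2|$, $c=|B\cap E_2|$ and $d=k-b-c$. Then $|B\cap E_1|=b+d$
and $|S\cap E_3|=c+d$, and matchability forces $d\ge0$. The number of
disjoint pairs with these sizes, divided by $n^{2k}$, tends in
probability to
\[
 \frac{8^{-k}\,2^{-d}}{b!\,(b+d)!\,c!\,(c+d)!}.
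\]
Given the partition, each is matchable with probability $1-p_{b,c,d}$.
Pairs without a common element give independent events, so the
conditional variance of their count is $O(n^{4k-1})$. By Chebyshev's
inequality, $2^kh_k/n^{2k}$ tends in probability to the coefficient of
$z^{2k}$ in $f$. The bound $h_k\le n^{2k}/k!^2$ makes the convergence
uniform on compact sets.
\end{proof}

We compare $f$ with the function obtained by ignoring the failures.
Put
\[
 f_0(z)=\sum_{d\ge0}2^{-d}I_d(z)^2,\qquad D=f_0-f,\qquad
 \delta=1-1/\sqrt2.
\]
Both $f$ and $D$ have nonnegative Taylor coefficients. We write
$u\asymp v$ if $u/v$ lies between two positive constants. The following
properties of $I_d$ are classical
\cite[Sections~10.29, 10.32 and~10.40]{DLMF}:
\begin{equation}\label{eq:bessel}
 |I_d(z)|\le I_0(\re z)\le e^{|\re z|},\qquad
 I_{d+1}(z)=I_{d-1}(z)-\frac{2d}{z}I_d(z).
\end{equation}
Moreover, for $d=0,1$ we have $|I_d(z)|\le C|z|^{-1/2}e^{\re z}$ when
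$\re z\ge1$, and $I_d(y)\asymp y^{-1/2}e^y$ for real $y\ge1$.

\begin{proposition}\label{prop:growth}
For $\re z\ge2$ and for real $y\ge2$,
\[
 |f_0(z)|+|f_0'(z)|\le\frac{Ce^{2\re z}}{|z|},\qquad
 f_0(y)\asymp\frac{e^{2y}}y,\qquad D(y)\asymp e^{(2-\delta)y}.
\]
\end{proposition}

\begin{proof}
Let $\re z\ge1$. For $d\le|z|/10$, the recurrence in \eqref{eq:bessel}
gives $|I_d(z)|\le C(6/5)^d|z|^{-1/2}e^{\re z}$ by induction. The terms
of $f_0$ with $d>|z|/10$ have total modulus at most
$2^{1-|z|/10}e^{2\re z}$. Since $(6/5)^2<2$, the bound on $f_0$ holds
for $\re z\ge1$. Cauchy's estimate gives the bound on $f_0'$ for
$\re z\ge2$. The lower bound on $f_0(y)$ comes from the term $d=0$.

Consider a bipartite graph with $b\ge1$ vertices on each side, whose
edges are present independently with probability $1/2$. If it has no
perfect matching, Hall's theorem gives $i$ vertices on one side and
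$b+1-i$ on the other with no edge between them, where
$1\le i\le(b+1)/2$. As $i(b+1-i)=b+(i-1)(b-i)$, this has probability at
most
\[
 2\sum_i\binom bi\binom b{i-1}2^{-i(b+1-i)}
 \le2b\,2^{-b}\sum_i\bigl(b^22^{-(b-1)/2}\bigr)^{i-1}
 \le Cb\,2^{-b}.
\]
In the graph defining $p_{b,c,d}$, try to match $S_2$ to a fixed
$b$-subset of $B_1$, and $B_2$ to a fixed $c$-subset of $S_3$. If both
attempts succeed, the remaining vertices can be matched. When $d=0$,
on the other hand, $S_2$ contains an isolated vertex with probability
$1-(1-2^{-b})^b$. Hence
\begin{equation}\label{eq:failure}
 p_{b,c,d}\le C(b\,2^{-b}+c\,2^{-c}),\qquad
 p_{b,c,0}\ge\tfrac12b\,2^{-b}.
\end{equation}

Put $w=y/\sqrt2$. Comparing terms gives
$\sum_bb\,2^{-b}m_{b,d}(y)=2^{d/2}(w/2)I_{d+1}(w)$. Substituting
\eqref{eq:failure} into the series for $D$, we obtain
\[
 \frac w4I_1(w)I_0(y)\le D(y)
 \le Cw\sum_{d\ge0}2^{-d/2}I_{d+1}(w)I_d(y)\le CwI_0(w)I_0(y).
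\]
Both outer expressions have the order of $e^{w+y}=e^{(2-\delta)y}$.
\end{proof}

The relative error $D(y)/f_0(y)$ therefore has the order of
$ye^{-\delta y}$. We show that the factor $y$ is incompatible with a
zero-free half-plane.

\begin{proposition}\label{prop:zeros}
The function $f$ has zeros with arbitrarily large real part.
\end{proposition}

\begin{proof}
Suppose that all zeros have real part less than some $y_0\ge2$. The
function $f$ is even and entire, with $f(0)=1$ and
$|f(z)|\le2e^{2|z|}$. Hadamard's theorem gives
$f(z)=\prod_j(1-z^2/z_j^2)$. Thus
\[
 \lambda(z)=\frac{f'(z)}{f(z)}
 =\sum_j\left(\frac1{z-z_j}+\frac1{z+z_j}\right)
\]
has nonnegative real part for $\re z\ge y_0$. In particular,
$|1+\lambda|\ge\max(1,|\lambda|)$ there. By
Proposition~\ref{prop:growth},
\[
 \Psi(z)=ze^{-2z}\,\frac{\lambda(z)f_0(z)-f_0'(z)}{1+\lambda(z)}
\]
is holomorphic and bounded on this half-plane.

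For real $y$, put $R=f/f_0$, so that $\lambda f_0-f_0'=f_0R'/R$.
As $y\to\infty$, we have
\begin{equation}\label{eq:ratio}
 1-R(y)\asymp ye^{-\delta y}.
\end{equation}
Hence $R\to1$ and $0\le\lambda\le f_0'/f\le C$. Consequently, for large
$y$, the value $\Psi(y)$ is $R'(y)$ times a factor lying between two
positive constants. Since $D$ is nonnegative and convex on the positive
axis, $D'(y)\le D(y+1)$. Therefore
\[
 |R'(y)|\le\frac{D'(y)}{f_0(y)}+\frac{D(y)f_0'(y)}{f_0(y)^2}
 \le Cye^{-\delta y}.
\]

Fix $0<\eta<\delta$. The function $e^{\eta z}\Psi(z)$ is
$O(e^{\eta|z|})$ on the half-plane. It is bounded on the line
$\re z=y_0$ and on the ray $[y_0,\infty)$. The Phragm\'en--Lindel\"of
principle, applied to the two quadrants separated by this ray, shows
that it is bounded on the half-plane. A bounded holomorphic function on
a half-plane is bounded by its supremum on the boundary, so
\[
 |e^{\eta z}\Psi(z)|\le e^{\delta y_0}\sup|\Psi|\qquad(\re z\ge y_0).
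\]
The right side does not depend on $\eta$. Letting $\eta\to\delta$ gives
$|R'(y)|\le Ce^{-\delta y}$ for large $y$. Integration from $y$ to
$\infty$ yields $1-R(y)\le Ce^{-\delta y}$, contradicting
\eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The function $f$ is positive on the real axis, and its zero set is
closed under conjugation. By Proposition~\ref{prop:zeros}, it has
infinitely many zeros in the open first quadrant. Surround $m$ of them
by disjoint closed discs in this quadrant, with no zero on their
boundaries. By Proposition~\ref{prop:limit} and Rouch\'e's theorem,
with probability tending to $1$ each disc contains a zero of
$H_\tau(2z^2/n^2)$. The map $z\mapsto2z^2/n^2$ sends the quadrant
injectively into the open upper half-plane.
\end{proof}

\section{Dense zeros for arbors}\label{sec:arbors}

An arbor $T$ is a partition of $E$ together with a rooted tree on the
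set of its blocks. It defines a preorder in which $r\preceq s$ when
the block of $r$ equals, or is a descendant of, the block of $s$.
Its height is the largest number of edges on a path from the root to a
leaf. For an arbor with root block of size $r$ and child subtrees
$T_i$, define recursively
\begin{equation}\label{eq:rec}
 C_T(u,q)=\Pi_{\ge0}\Bigl[(u+1+q/u)^r\prod_iC_{T_i}(u,q)\Bigr],
\end{equation}
where $\Pi_{\ge0}$ discards the negative powers of $u$. Then
$\Gamma_T(q)=C_T(0,q)$ by \cite[Corollary~6]{Zhong}. Leaves of sizes
one and two have the polynomials $1+u$ and $1+2q+2u+u^2$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
For positive integers $a,b,r,m,N$, let $T$ have a root block of size
$r$ and two children of size $m$. Attach $amN$ leaves of size one to
the first child and $bmN$ leaves of size two to the second. Let $q$
range over $\CC\setminus\{0,-1/2\}$, and put $\beta=2b/(1+2q)$.

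Substitute $u=v/N$ in \eqref{eq:rec}. This commutes with $\Pi_{\ge0}$
and with taking the constant term. As $N\to\infty$,
\[
 \frac{u+1+q/u}{Nq}\to\frac1v,\qquad
 (1+u)^{amN}\to e^{amv},\qquad
 \left(\frac{1+2q+2u+u^2}{1+2q}\right)^{bmN}\to e^{\beta mv}.
\]
These limits hold coefficientwise in $v$ and locally uniformly in $q$.
Only the coefficients of degree at most $r+m$ in the last two
expressions affect $\Gamma_T$. Hence
\begin{equation}\label{eq:first}
 \frac{\Gamma_T(q)}{(Nq)^{r+2m}(1+2q)^{bmN}}\longrightarrow
 \sum_{i+j=r}\frac{(am)^{m+i}}{(m+i)!}\,\frac{(\beta m)^{m+j}}{(m+j)!}
\end{equation}
locally uniformly, where $i,j\ge0$. Divide the right side by the
nonvanishing function $(am)^m(\beta m)^m/m!^2$ and let $m\to\infty$.
Since $m^im!/(m+i)!\to1$, the quotient tends locally uniformly to
\begin{equation}\label{eq:second}
 \sum_{i+j=r}a^i\beta^j.
\end{equation}
This function vanishes at $q=b/(a\omega)-1/2$ whenever
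$\omega^{r+1}=1$ and $\omega\ne1$. As $a,b,r,\omega$ vary, these points
are dense in $\CC$.

Let $U\subseteq\CC\setminus\{0,-1/2\}$ be an open disc, and choose
$a,b,r$ so that \eqref{eq:second} has a zero in $U$. The limits in
\eqref{eq:first} and \eqref{eq:second} are nonzero polynomials in
$\beta$, so they do not vanish identically. By Hurwitz's theorem, the
right side of \eqref{eq:first} has a zero in $U$ for large $m$. For
such an $m$, the same theorem gives a zero of $\Gamma_T$ in $U$ for
large $N$. Finally, $t\mapsto t/(1+t)^2$ is an open map on
$\CC\setminus\{-1\}$. By \eqref{eq:gamma}, every nonempty open subset
of $\CC$ contains a zero of some $H_T$.
\end{proof}

\begin{example}[An arbor with nonreal zeros]
Let $T'$ have a root of size one with ten leaves of size two. Let $T$
have a root of size two, whose child subtrees are $T'$ and forty leaves
of size one. Thus $n=63$. With $x=1+2q$, the coefficients of
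$1,u,u^2$ in $C_{T'}/x^7$ are
\[
 11x^3-10x^2,\qquad6x^3+105x^2-90x,\qquad120x^2+570x-480.
\]
One more application of \eqref{eq:rec} gives
$\Gamma_T(q)=x^7\psi(x)/2$, where
\[
 \psi(x)=4410x^5-9646x^4+4873x^3+1460x^2-855x-240.
\]
A real-rooted polynomial satisfies Laguerre's inequality
$\psi'^2\ge\psi\psi''$ on the real line; this is the test used for
Patel's poset in \cite[Example~4]{Zhong}. At $x=-1/4$ we have
$\psi<-53$, $|\psi'|<18$ and $\psi''<-13000$. So $\Gamma_T$ has a
nonreal zero $q_0$, and the solutions of $t=q_0(1+t)^2$ are nonreal
zeros of $H_T$.
\end{example}

\end{document}
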